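\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}\newcommand{\X}{\mathbf{X}}\newcommand{\W}{\mathbf{W}}
\newcommand{\z}{\mathbf{z}}\newcommand{\x}{\mathbf{x}}\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}\newcommand{\tp}{^\top}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\Int}{\mathcal{I}}

\title{Identification and Inference for Causal Survival Curves\\ with Invalid Instruments and No Outcome Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

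\begin{abstract}
We study the effect of an exposure on a right-censored event time when every candidate instrument may be invalid. Existing survival methods based on instrument interactions require the log event time to be linear in the exposure and the instruments. We remove this outcome model. The instruments may act on the outcome through $K$ unknown pathways, which may combine nonlinearly with each other, with the exposure and with unmeasured confounders. For continuous instruments, the causal effect on survival is identified when the interaction matrix of the exposure has rank above $2K$, and this threshold is sharp. For discrete genotypes exact identification is impossible, but for smooth responses the identified set has width $O(\exp\{-c(r/K)^{1/8}\})$, where $r$ is the stable rank of that matrix. The reason is that an interaction score behaves like a randomized normal instrument whatever the pathways are. This gives a moment function whose bias is about $r^{-1/2}$ times the error of a fitted outcome regression. When the pathways are polygenic scores and $r$ is proportional to the number of variants, we obtain an asymptotically normal estimator that attains the parametric rate up to logarithmic factors.
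\end{abstract}

\section{Introduction}

Biobanks link genotypes to the onset times of many diseases, and are widely used to ask whether changing an exposure would delay disease. Most participants are still disease-free at the end of follow-up, so only the early part of each survival curve is observed.

Mendelian randomization handles unmeasured confounding by using genetic variants as instruments. A valid instrument must be associated with the exposure, be independent of the confounders, and have no other route to the outcome. Pleiotropy makes the last two requirements doubtful for most variants.

Several lines of work allow invalid instruments in linear outcome models. One assumes that most instruments are valid (Kang et al., 2016). A second assumes that direct effects are uncorrelated with instrument strength (Koles\'ar et al., 2015). A third uses heteroskedasticity of the exposure (Tchetgen Tchetgen et al., 2021). A fourth uses products of independent variants, which are orthogonal to additive direct effects (Sun et al., 2023; Zhang et al., 2025). Bu et al.\ (2026) brought this last approach to censored outcomes through a structural accelerated failure time (AFT) model, and left other survival models as an open direction.

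The obstacle is that a product of variants is not orthogonal to a \emph{nonlinear} function of an additive score. If the log scale is the wrong one, or a pleiotropic trait has a nonlinear effect, the outcome acquires interactions of its own and the moment conditions fail. Results for nonlinear models need other information. Li and Guo (2020) require a majority of valid instruments. Guo et al.\ (2022) keep a constant linear effect and require a basis for the direct effects. Bruneel-Zupanc and Beyhum (2024) require one excluded variable and one exogenous variable.

This paper shows that interactions identify causal effects with no valid instrument and no outcome model. What matters is the rank of the interactions relative to the number of pleiotropic pathways. Our contributions are as follows.
\begin{enumerate}
\item We give a sharp rank condition for nonparametric identification with continuous instruments (Theorem~\ref{thm1}).
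\item We prove an inequality that bounds counterfactual error by prediction error for discrete genotypes, uniformly over the unknown pathways (Theorem~\ref{thm2}). It implies identification up to an error that, for smooth responses, decays faster than any power of the stable rank. The number of pathways may be almost as large as that rank.
\item We construct an estimator and Wald intervals for counterfactual survival probabilities (Theorem~\ref{thm3}). For well-spread interactions, their rate is within logarithmic factors of the best rate possible with valid instruments and a correct linear model. Follow-up is needed only to the time of interest.
\end{enumerate}

We draw on several earlier ideas. Control-function index models go back to Blundell and Powell (2004), and confounders that are known functions of the genotype were studied by Puli et al.\ (2020). Our weights are those used for shift interventions by D\'iaz Mu\~noz and van der Laan (2012), and we split the sample as in Chernozhukov et al.\ (2018). That random projections stay nearly Gaussian after conditioning on limited information is known from Chakrabarti and Regev (2012) and Reeves (2017). We need, and prove, a version for discrete variables with relative error bounds and exponentially small exceptional probabilities.

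Section~2 sets up the model and Section~3 treats identification. Section~4 describes the estimator, Section~5 gives its asymptotic properties, and Section~6 discusses limitations. Proofs are in the Supplementary Material.

\section{Nonparametric failure time model with possibly invalid instruments}

Let $D$ be the exposure and $\Z\in\mathbb R^p$ the candidate instruments. Split $\Z=(\X,\W)$ into two blocks, for example variants on two sets of chromosomes. Write
\[
D=\pi(\Z)+\nu,\qquad \pi(\Z)=\E(D\mid\Z).
\]
Let $T(d)$ be the log failure time under exposure $d$, and let $T=T(D)$. Our target is the survival probability when everyone's exposure is shifted by $a$:
\[
\theta(t,a)=P\{T(D+a)>t\}.
\]
In a structural AFT model with coefficient $\beta$, $\theta(t,a)=\theta(t-\beta a,0)$. If the shift acts proportionally on the population hazard, the causal hazard ratio is $\log\theta(t,a)/\log\theta(t,0)$. We assume neither.

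\begin{assumption}[Pleiotropy through $K$ pathways]\label{a1}
There are a variable $U$ of any dimension that is independent of $\Z$, a map $\s$ into $\mathbb R^K$, and measurable functions $g_1,g_2$ such that
\[
\nu=g_1\{\s(\X),\W,U\},\qquad T(d)=g_2\{d,\s(\X),\W,U\}.
\]
\end{assumption}

All of $\s,g_1,g_2$ and the law of $U$ are unknown. Every variant may affect both the outcome and the confounders. The assumption says only that the block $\X$ does so through $K$ summaries. It holds if $\nu$ and $T(d)$ are arbitrary functions of $U$ and $K$ polygenic scores $B\tp\Z$. With $K=1$ this covers the model of Bu et al.\ (2026) with errors independent of $\Z$. It also covers Cox frailty, proportional odds and cure models with heterogeneous effects. The two frameworks are not nested, because Bu et al.\ restrict only the conditional means of the errors.

Fix $t$ and define the response function
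\[
F(q,\z)=P\{T(q+\nu)>t\mid\Z=\z\}.
\]
Under Assumption~\ref{a1}, $F(q,\z)=F^\circ\{q,\s(\x),\w\}$ for some function $F^\circ$. For any function $\Psi(q,\z)$, we write $\Psi(\pi+a)$ for the random variable $\Psi\{\pi(\Z)+a,\Z\}$ and $\Psi'$ for $\partial\Psi/\partial q$. Then
\begin{equation}\label{eq:basic}
P(T>t\mid\Z)=F(\pi),\qquad \theta(t,a)=\E F(\pi+a).
\end{equation}

Finally, let $T_c$ be the log censoring time. We observe $\Z$, $D$, $Y=\min(T,T_c)$ and $\delta=I(T\le T_c)$.

\begin{assumption}[Censoring]\label{a2}
$T\perp T_c\mid\Z,D$, and $G(t\mid\Z,D)=P(T_c>t\mid\Z,D)\ge c_0>0$.
\end{assumption}

Assumption~\ref{a2} identifies $F(\pi)$ by the conditional Kaplan--Meier formula. It concerns the single time $t$, so the upper tail of $T$ may be unobservable.

\section{Identification and moment function construction}

By \eqref{eq:basic}, the data reveal $F(q,\z)$ at one value of $q$ for each $\z$. To evaluate it elsewhere we must vary $\pi$ while holding fixed pathways that we do not know.

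\subsection{Identification under continuous instruments}

\begin{theorem}\label{thm1}
\emph{(i)} Suppose Assumptions~\ref{a1} and~\ref{a2} hold, $\Z$ takes values in an open set on which it has a positive density, and $\pi$, $\s$ and $F^\circ$ are continuously differentiable. Suppose every nonempty open subset of this set contains points $(\x,\w_1),\dots,(\x,\w_{2K+1})$ at which the gradients $\nabla_{\x}\pi$ are linearly independent. Then the conditional causal derivative $F'(\pi)$ is identified. If $F^\circ$ is also infinitely differentiable and real analytic in $q$, then $\theta(t,a)$ is identified for every $a$.

\emph{(ii)} Let $\Z$ have any distribution, and suppose $\pi(\z)=b_0(\w)+\sum_{l=1}^{2K}a_l(\x)b_l(\w)$ for some functions $a_l,b_l$. For every $\beta$ there are two models satisfying Assumption~\ref{a1}, with the same law of $(\Z,D,T)$, such that $T(d)-T(0)=\beta d$ in one and $T(d)=T(0)$ in the other.
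\end{theorem}

For $\pi(\z)=b_0(\w)+\x\tp(\varphi_X+M\w)$ the two parts are complementary: identification holds if and only if the matrix $(\varphi_X,M)$ has rank above $2K$. If arbitrary interactions within each block are added, $\operatorname{rank}(M)>2K$ is still sufficient. This is a majority rule for interaction directions, and it requires no individual variant to be valid.

Part (ii) applies when $\pi$ is a quadratic function of one polygenic score, or when all pairwise interaction coefficients are equal. In such designs, any conclusion rests on the functional form of the outcome model.

\subsection{Identification under discrete genotypes}

Genotypes take finitely many values, so the gradient argument behind Theorem~\ref{thm1} is unavailable. We use the large number of variants instead. Below, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the $L_2$ norm.

\begin{assumption}[Independent variants and interactions]\label{a3}
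The coordinates of $\Z$ are independent and finitely supported, with mean zero, variance one and absolute value at most $\kappa$. Moreover,
\[
\pi(\Z)=\pi_1(\X)+\pi_2(\W)+\X\tp M\W,\qquad M\ne0,
\]
and the units of $D$ are such that $\|\pi\|\le1$.
\end{assumption}

The functions $\pi_1$ and $\pi_2$ are arbitrary, so every pairwise interaction model has this form. Define the strength, the stable rank and the standardized score of the interactions by
\[
\sigma=\|M\|_F,\qquad r=\|M\|_F^2/\|M\|_{\rm op}^2,\qquad Q=\X\tp M\W/\sigma,
\]
and put
\[
\omega_a=\exp\{aQ/\sigma-a^2/(2\sigma^2)\}.
\]
If $Q$ were standard normal and independent of everything else entering $F$, then $\theta(t,a)$ would equal $\E\{\omega_aF(\pi)\}$. In fact $Q$ is a discrete function of the same variants that drive the pathways. The next theorem measures how little this matters.

For $\Lambda\ge1$, let $\cC(K,\Lambda)$ be the class of functions $\Psi(q,\z)=\Psi^\circ\{q,\s(\x),\w\}$ such that $\s$ maps into $\mathbb R^K$, $\E|\s(\X)|^2\le1$, $|\Psi^\circ|\le1$, and each $\Psi^\circ(\cdot,\cdot,\w)$ is $\Lambda$-Lipschitz on $\mathbb R^{1+K}$. The map $\s$ is otherwise unrestricted and varies over the class. We measure smoothness in $q$ by polynomial approximation. For bounded $g:\mathbb R\to\mathbb R$, let
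\[
e_k(g)=\sup_{q\in\mathbb R,\ 0<h\le1}\ \min_{\deg P\le k}\ \sup_x|g(q+hx)-P(x)|\,e^{-x^2/(32\kappa^2)},
\]
and set $e_k(\Psi)=\sup_{\s,\w}e_k\{\Psi^\circ(\cdot,\s,\w)\}$.

\begin{theorem}\label{thm2}
Let Assumption~\ref{a3} hold and fix $a_0\ge1$. There is a constant $C$, depending only on $(\kappa,a_0)$, with the following property. Let $K,k\ge1$ be integers such that
\[
\chi=Ck^4\sqrt{K/r}\le1 .
\]
Then for every $\Psi\in\cC(K,\Lambda)$ and $|a|\le a_0\sigma$, we have $\|\omega_a\|\le C$ and
\begin{equation}\label{eq:main}
\big|\E\Psi(\pi+a)-\E\{\omega_a\Psi(\pi)\}\big|\le\chi\|\Psi(\pi)\|+C\{e_k(\Psi)+\Lambda e^{-k}\}.
\end{equation}
\end{theorem}

The term $\chi$ is only polynomially small in $r$, but it multiplies the size of $\Psi$ \emph{on the observed data}. It therefore disappears when $\Psi$ is the difference of two models that fit the data equally well.

\begin{corollary}\label{cor1}
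Consider the models that satisfy Assumptions~\ref{a1}--\ref{a3}, have $F\in\cC(K,\Lambda)$, and generate a given law of the observed data. Let $|a|\le a_0\sigma$.

\emph{(i)} Among those with $F^\circ$ $\Lambda_0$-Lipschitz in $q$, where $\Lambda_0\ge1$, the values of $\theta(t,a)$ differ by at most
\[
C\Lambda_0(K/r)^{1/24}+C\Lambda\exp\{-c(r/K)^{1/8}\}.
\]

\emph{(ii)} Among those in which each $F^\circ(\cdot,\s,\w)$ is the convolution of a $[0,1]$-valued function with $N(0,\tau^2)$, the values differ by at most
\[
C\Lambda\exp\{-c(r/K)^{1/8}\}.
\]
The constants depend only on $(\kappa,a_0)$ and, in \emph{(ii)}, on $\tau$.
\end{corollary}

Part (i) shows that identification with many variants does not rely on analytic extrapolation. The smoothness in part (ii) holds when $\nu$ has an independent $N(0,\tau^2)$ component that affects the outcome only through $D$.

Two examples show what cannot be improved. In both, the variants are random signs, $\pi=Q$ and $M=I_r/\sqrt r$.

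First, some gap is unavoidable. Here $\pi$ lies on a lattice of spacing $2/\sqrt r$. A Gaussian-smoothed response can equal $1/2$ plus a sinusoid of amplitude $e^{-Cr}$ that vanishes on this lattice. Take $T(d)\in\{t-1,t+1\}$ with $P\{T(d)>t\mid\Z,\nu\}=F(d-\nu)$. The data are then the same as for $F=1/2$, while $\theta(t,r^{-1/2})$ differs by $e^{-Cr}$.

Second, the allowed number of pathways is optimal up to logarithms. If $\Lambda$ is polynomial in $r$, the bound in (ii) tends to zero whenever $K=o(r/\log^8r)$. For $K\ge r/2$, the models constructed for Theorem~\ref{thm1}(ii) have $\Lambda=O(\sqrt r)$ and leave a gap of constant size.

\subsection{Moment function under right censoring}

For a working response function $F^\dagger$, define
\begin{equation}\label{eq:psi}
\psi(\theta,F^\dagger)=F^\dagger(\pi+a)+\omega_a\left\{\frac{I(Y>t)}{G(t\mid\Z,D)}-F^\dagger(\pi)\right\}-\theta .
\end{equation}
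At $\theta=\theta(t,a)$ its mean is $\E\Delta(\pi+a)-\E\{\omega_a\Delta(\pi)\}$, where $\Delta=F^\dagger-F$. If both functions use $K$ pathways, then $\Delta$ uses $2K$. Theorem~\ref{thm2} then bounds the bias by $\chi\|\Delta(\pi)\|$ plus the approximation error. This is the product form familiar from doubly robust estimation. Here the factor $\chi$ comes from the interactions themselves, and the working model need not recover the true pathways.

\section{Estimation procedure}

For estimation we take the pathways to be polygenic scores. Let $\mathcal S_\tau$ be the set of convolutions of measurable $[0,1]$-valued functions on $\mathbb R^{K+1}$ with $N(0,\tau^2I_{K+1})$. Let $\mathcal F$ consist of the functions $\Gamma(q,B\tp\z)$, where $\Gamma\in\mathcal S_\tau$ and $B\in\mathbb R^{p\times K}$ has columns of norm at most one.

We fit over a finite subset $\mathcal F_n\subset\mathcal F$. In it, $\Gamma$ ranges over a smallest $n^{-1}$-net of $\mathcal S_\tau$ for the supremum norm on $[-\log^2n,\log^2n]^{K+1}$, and each column of $B$ ranges over a smallest $n^{-1}$-net of the unit ball.

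Let $\Int(\Z)\in\mathbb R^m$ collect the constant, all $Z_j$, and a given set of products $Z_jZ_l$ with $j<l$, possibly all of them. Its entries are orthonormal. Split $n$ independent observations into four folds. The first three have at least $\lfloor n/4\rfloor$ observations each, and the last has $n_4\le n/4$.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item On fold 1, let $\tilde\varphi$ be the average of $D\,\Int(\Z)$ and put $\tilde\pi=\tilde\varphi\tp\Int$. Estimate $G$ by $\hat G$ and define $R=I(Y>t)/\hat G(t\mid\Z,D)$.
\item On fold 2, choose $\hat F\in\mathcal F_n$ to minimize the sum of $\{R-\hat F(\tilde\pi)\}^2$.
\item On fold 3, estimate the coefficients again as in step 1. This gives $\hat\pi$, $\hat M$, $\hat\sigma=\|\hat M\|_F$, and $\hat\omega_a=\exp\{a\X\tp\hat M\W/\hat\sigma^2-a^2/(2\hat\sigma^2)\}$.
\item On fold 4, let $\hat\theta$ and $\hat v$ be the sample mean and variance of
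\[
\hat F(\hat\pi+a)+\hat\omega_a\{R-\hat F(\hat\pi)\}.
\]
\end{enumerate}

\section{Asymptotic properties}

We consider any sequence of models satisfying Assumptions~\ref{a1}--\ref{a3} and the conditions below. The constants $K,\tau,\kappa,a_0,c_0,C_0$ are fixed, while $p,m,r,\sigma$ and $a$ may change with $n$. Put $\mu_n=\sigma\sqrt n$.

\begin{condition}[Many weak interactions]\label{c1}
$\pi=\varphi\tp\Int(\Z)$ for some $\varphi$, and $\E e^{|\nu|/C_0}\le2$. Also $m^2\log n/\mu_n^2\to0$ and $r\ge(\log n)^{3K+6}$.
\end{condition}

Condition~\ref{c1} allows every interaction coefficient, and also their total strength $\sigma$, to tend to zero. If $\sigma$ is bounded away from zero, it permits almost $\sqrt n$ interactions.

\begin{condition}[Polygenic pathways]\label{c2}
$F\in\mathcal F$.
\end{condition}

Condition~\ref{c2} imposes smoothness but no parametric form. It holds if $\nu$ and $T(d)$ are arbitrary functions of $U$ and of $K$ traits, each equal to a polygenic score plus independent $N(0,\tau^2)$ noise, and $\nu$ has its own such noise component. An upper bound on $K$ and a lower bound on $\tau$ suffice for Algorithm~1.

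\begin{condition}[Censoring estimator]\label{c3}
$c_0/2\le\hat G\le1$ and $\|\hat G(t\mid\Z,D)-G(t\mid\Z,D)\|=O_p(\rho_n)$.
\end{condition}

When censoring is independent of $(T,\Z,D)$ and $P(Y>t)$ is bounded away from zero, the truncated Kaplan--Meier estimator gives $\rho_n=n^{-1/2}$.

\begin{theorem}\label{thm3}
Suppose Assumptions~\ref{a1}--\ref{a3} and Conditions~\ref{c1}--\ref{c3} hold, and $|a|\le a_0\sigma$.

\emph{(i)} If step 2 is replaced by any method that returns $\hat F\in\mathcal F$ from folds 1 and 2, then
\[
\hat\theta-\theta(t,a)=O_p\big\{n_4^{-1/2}+(\log n)^4r^{-1/2}\|\hat F(\pi)-F(\pi)\|+\rho_n\big\}.
\]

\emph{(ii)} For Algorithm 1, $\hat\theta-\theta(t,a)=O_p(n_4^{-1/2}+b_n)$, where
\[
b_n=(\log n)^{9/2}\sqrt{\frac{p}{rn}}+\rho_n .
\]

\emph{(iii)} If in addition $n_4\to\infty$, $n_4b_n^2\to0$, and $\E\{P(Y>t\mid\Z)P(Y\le t\mid\Z)\}$ is bounded away from zero, then
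\[
\sqrt{n_4/\hat v}\,\{\hat\theta-\theta(t,a)\}\to N(0,1)\quad\text{in distribution}.
\]
\end{theorem}

Learning the pathways costs $(p\log n/n)^{1/2}$, and the factor $r^{-1/2}$ cancels the dimension. Suppose $r\asymp p$, as when the variants interact in pairs of comparable strength, and $\rho_n=n^{-1/2}$. With $n_4\asymp n$ the error is $O_p\{(\log n)^{9/2}n^{-1/2}\}$. With $n_4\asymp n/(\log n)^{10}$, Wald intervals have asymptotically exact coverage and length of order $(\log n)^5n^{-1/2}$. For $a\asymp\sigma$, the effect per unit of exposure is thus estimated at rate $\mu_n^{-1}$ up to logarithms. This is the rate that Bu et al.\ (2026) obtain under linearity.

Linear interaction moments do not have this property. Let $u,v$ be the leading singular vectors of $M$, and let $T(d)=(u\tp\X)(v\tp\W)+\varepsilon$ with independent noise $\varepsilon$. The exposure has no effect, yet $\operatorname{cov}(Q,T)/\operatorname{cov}(Q,D)=1/(\sigma\sqrt r)$. This bias is $\sqrt{n/r}$ times the usual standard error $\mu_n^{-1}$.

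The rate $n^{-1/2}$ cannot be improved even in the simplest submodel.

\begin{proposition}\label{prop1}
Let $\pi=\X\tp M\W$ be known and satisfy Assumption~\ref{a3} and Condition~\ref{c1}. Consider uncensored linear normal models with valid instruments that satisfy Condition~\ref{c2}. For large $n$, every estimator of $\theta(0,\sigma)$, or of $\theta(0,\sigma)-\theta(0,0)$, has error at least $cn^{-1/2}$ with probability at least $1/4$ under one of these models.
\end{proposition}

\section{Discussion}

Interaction-based identification does not need an AFT model, or any other model for the outcome. It needs interactions in the exposure that are of higher rank than the pleiotropy. Since the rank is a property of $\E(D\mid\Z)$, it can be assessed without outcome data. The bound on the number of pathways remains a substantive assumption.

Several limitations remain. We keep an additive exposure equation, and for genotypes we require independent variants with known standardization and shifts of the order of $\sigma$. Condition~\ref{c1} excludes the weakest regime $m\asymp\mu_n^2$ covered by Bu et al.\ (2026). The search over $\mathcal F_n$ is not computationally efficient, although Theorem~\ref{thm3}(i) applies to any fitting method. We have not optimized the exponent $1/8$ or the logarithmic factors, and we report no numerical study. The bounds for genotypes are informative for large panels of variants and say little about a panel of fifteen.

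\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Blundell, R. and Powell, J. (2004). Endogeneity in semiparametric binary response models. \emph{Rev. Econ. Stud.} 71, 655--679.

Bruneel-Zupanc, C. and Beyhum, J. (2024). Identification with possibly invalid IVs. arXiv:2401.03990.

Bu, Q., Su, W., Zhang, X., Zhao, X. and Liu, Z. (2026). Identification and inference for structural accelerated failure time models via instrument interactions. arXiv:2605.28341.

Chakrabarti, A. and Regev, O. (2012). An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.} 41, 1299--1317.

Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

D\'iaz Mu\~noz, I. and van der Laan, M. (2012). Population intervention causal effects based on stochastic interventions. \emph{Biometrics} 68, 541--549.

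Guo, Z., Zheng, M. and B\"uhlmann, P. (2022). Robustness against weak or invalid instruments: exploring nonlinear treatment models with machine learning. arXiv:2203.12808.

Indritz, J. (1961). An inequality for Hermite polynomials. \emph{Proc. Amer. Math. Soc.} 12, 981--983.

Kang, H., Zhang, A., Cai, T. and Small, D. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{J. Amer. Statist. Assoc.} 111, 132--144.

Koles\'ar, M., Chetty, R., Friedman, J., Glaeser, E. and Imbens, G. (2015). Identification and inference with many invalid instruments. \emph{J. Bus. Econ. Statist.} 33, 474--484.

Li, S. and Guo, Z. (2020). Causal inference for nonlinear outcome models with possibly invalid instrumental variables. arXiv:2010.09922.

Puli, A., Perotte, A. and Ranganath, R. (2020). Causal estimation with functional confounders. \emph{NeurIPS} 33.

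Reeves, G. (2017). Conditional central limit theorems for Gaussian projections. arXiv:1612.09252.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, no.~82.

Sun, B., Liu, Z. and Tchetgen Tchetgen, E. (2023). Semiparametric efficient G-estimation with invalid instrumental variables. \emph{Biometrika} 110, 953--971.

Tchetgen Tchetgen, E., Sun, B. and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. \emph{Statist. Sci.} 36, 443--464.

Zhang, D., Yao, M., Liu, Z. and Sun, B. (2025). Constructive instrumental variable identification and inference with many weak interaction moments. arXiv:2504.13565.
\par}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large\textbf{Supplementary Material}\end{center}

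\section{Proof of Theorem \ref{thm1}}

(i) Two models with the same observed law have the same $\pi$ and the same $F(\pi)$. Their difference has the form $\Delta\{q,\bar\s(\x),\w\}$, where $\bar\s\in\mathbb R^{2K}$ stacks the two sets of pathways. By continuity, $\Delta\{\pi(\z),\bar\s(\x),\w\}=0$ for every $\z$ in the open set. Differentiating in $\x$ gives
\[
(\partial_q\Delta)\,\nabla_{\x}\pi(\x,\w)=-J(\x)\tp\nabla_{\bar\s}\Delta,
\]
where $J(\x)$ is the Jacobian of $\bar\s$ and has $2K$ rows.

Suppose $\partial_q\Delta\{\pi(\z),\bar\s(\x),\w\}$ is nonzero at some $\z$. It is then nonzero on an open set. On that set $\nabla_{\x}\pi(\x,\w)$ lies in the row space of $J(\x)$, which has dimension at most $2K$ and does not depend on $\w$. This contradicts the hypothesis. Hence $\partial_q\Delta$ vanishes at $q=\pi(\z)$, which is the first claim.

In the smooth case the same argument applies to $\partial_q\Delta$, and by induction all derivatives in $q$ vanish at $\pi(\z)$. Analyticity gives $\Delta\{\pi(\z)+a,\bar\s(\x),\w\}=0$ for all $a$.

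(ii) Let $A_1=b_0(\W)+\sum_{l\le K}a_l(\X)b_l(\W)$ and $A_2=\sum_{l>K}a_l(\X)b_l(\W)$. Let $\nu,\varepsilon$ be independent standard normals, independent of $\Z$. Consider
\[
T(d)=\beta(d-A_1)+\varepsilon,\qquad \tilde T(d)=\beta(A_2+\nu)+\varepsilon .
\]
Each model uses $K$ functions of $\X$. Since $D=A_1+A_2+\nu$, we have $T(D)=\tilde T(D)$. \qed

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}

Constants in this section depend only on $(\kappa,a_0)$ unless stated otherwise. Let $N$ be an independent standard normal variable, let $|g|_\gamma$ be the $L_2$ norm under its law, and let $h_j$ be the orthonormal Hermite polynomials. Thus
\[
\sum_{j\ge0}h_j(x)z^j/\sqrt{j!}=e^{zx-z^2/2},\qquad |h_j(x)|\le e^{x^2/4},
\]
where the inequality is due to Indritz (1961). We also use the Hanson--Wright inequality (Rudelson and Vershynin, 2013): for every matrix $A$,
\[
P(|\Z\tp A\Z-\operatorname{tr}A|>x)\le2\exp\{-c\min(x^2/\|A\|_F^2,\ x/\|A\|_{\rm op})\}.
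\]
Put $u=M\W/\sigma$, so that $Q=\sum_ju_jX_j$, and put $R_0=a_0+1$.

\begin{lemma}\label{l1}
Let $b\ge k\ge1$, let $S$ be a function of $\X$ with at most $e^b$ values, and let $\cG$ be generated by $(S,\W)$. Suppose $\eta=k^2\sqrt{b/r}\le c$ for a small enough constant $c$. There is an event $\cW$ determined by $\W$, with $P(\cW^c)\le Ce^{-4k}$, on which $|u|^2\le2$ and
\[
\big|\E(e^{zQ}\mid\cG)-e^{z^2/2}\big|\le e^{(\operatorname{Re}z)^2/2}(C\eta+\xi_z)
\]
for all complex $|z|\le R_0\sqrt k$. Here $\xi_z\ge0$ and $\E\xi_z\le Ce^{-4k}$.
\end{lemma}

\begin{proof}
\emph{Step 1: conditioning on $S$ changes the coordinates little.} Let $P_j$ be the law of $X_j$. Let the conditional law of $X_j$ given $(S,X_1,\dots,X_{j-1})$ have density $\ell_j$ with respect to $P_j$, mean $d_j$ and variance $v_j$. These are functions of $\X$, and they are unchanged by further conditioning on $\W$. Put $H_j^2=1-\int\ell_j^{1/2}\,dP_j$. The total variation distance between the two laws is at most $\sqrt2H_j$, so
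\[
|d_j|+|v_j-1|\le CH_j .
\]
We use the classical Hellinger martingale. The conditional mean of $\ell_j(X_j)^{-1/2}$ is $1-H_j^2$, and $\prod_j\ell_j(X_j)=1/P(S=s)$ on $\{S=s\}$. Therefore
\[
\E\Big\{\prod_j(1-H_j^2)^{-1}\,\Big|\,S=s\Big\}=P(S=s)^{-1/2}.
\]
It follows that
\begin{equation}\label{eq:hell}
\E\exp\Big(\sum_jH_j^2\Big)\le\sum_sP(S=s)^{1/2}\le e^{b/2}.
\end{equation}

\emph{Step 2: good events.} Fix a constant $J\ge4$, chosen at the end. For a suitable $C_J$, each of the following holds outside an event of probability $Ce^{-Jk}$:
\begin{gather}
\big||u|^2-1\big|\le C_Jk/\sqrt r,\qquad \sum_ju_j^4\le C_Jk^2/r,\label{eq:good1}\\
\sum_jH_j^2\le C_Jb,\qquad \Big|\sum_ju_jd_j\Big|\le C_J\sqrt{bk/r}.\label{eq:good2}
\end{gather}
To see this, let $A=M/\sigma$, with rows $A_j$. Then $\sum_j|A_j|^2=1$, $|A_j|^2\le1/r$ and $\|A\tp A\|_F^2\le1/r$. The first bound is Hanson--Wright. For the second, sub-Gaussianity of $u_j$ gives
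\[
\Big\|\sum_ju_j^4\Big\|_{L_y}\le Cy^2\sum_j|A_j|^4\le Cy^2/r,
\]
and we apply Markov's inequality with $y=Jk$. The third follows from \eqref{eq:hell}. The fourth is Hoeffding's inequality for $d\tp A\W$ given $\X$, since $|A\tp d|^2\le C\sum_jH_j^2/r$.

Let $\cW$ be the event \eqref{eq:good1}, and let $\mathcal E$ be the event that \eqref{eq:good1} and \eqref{eq:good2} both hold. We have $r\ge k^5/c^2$. If $c$ is small in terms of $J$, then on $\cW$ we have $|u|^2\le2$ and $\kappa|z|\max_j|u_j|\le1/4$.

\emph{Step 3: an exponential martingale.} On $\cW$ we may define
\[
L(z)=\sum_j\log\E(e^{zu_jX_j}\mid\cG,X_1,\dots,X_{j-1}),
\]
using the principal logarithm. Successive conditioning gives $\E\{e^{zQ-L(z)}\mid\cG\}=1$. Taylor's theorem gives
\begin{equation}\label{eq:L}
L(z)=z\sum_ju_jd_j+\frac{z^2}{2}\sum_ju_j^2v_j+O\Big(|z|^3\sum_j|u_j|^3\Big).
\end{equation}
On $\mathcal E$, the Cauchy--Schwarz inequality gives $|\sum_ju_j^2(v_j-1)|\le C_Jk\sqrt{b/r}$ and $\sum_j|u_j|^3\le C_Jk/\sqrt r$, after enlarging $C_J$. Hence, on $\mathcal E$ and for all $|z|\le R_0\sqrt k$,
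\begin{equation}\label{eq:Lgood}
|L(z)-z^2/2|\le C_J\eta\le1 .
\end{equation}

Put $\lambda=\operatorname{Re}z$ and $V_z=e^{zQ}-e^{z^2/2}e^{zQ-L(z)}$. The quantity to be bounded is $|\E(V_z\mid\cG)|$. Applying \eqref{eq:Lgood} at $z$ and then at $\lambda$, we find that on $\mathcal E$,
\[
|V_z|\le C_J\eta\,e^{\lambda Q}\le C_J\eta\,e^{\lambda^2/2}e^{\lambda Q-L(\lambda)},
\]
where $C_J$ may again be enlarged. The last factor is positive and has conditional mean one. So $\mathcal E$ contributes at most $C_J\eta e^{\lambda^2/2}$.

On all of $\cW$, \eqref{eq:L} gives $|L(z)-z\sum_ju_jd_j|\le C_1k$, where $C_1$ does not depend on $J$. Thus
\[
|e^{zQ-L(z)}|\le\exp\Big\{\lambda\sum_ju_j(X_j-d_j)+C_1k\Big\}.
\]
Apply the Azuma--Hoeffding bound to this martingale given $\cG$, and Hoeffding's bound to $Q$ given $\W$. We obtain $\E(|V_z|^2I_{\cW})\le e^{C_2k}$, where $C_2$ does not depend on $J$. Set $\xi_z=\E(|V_z|I_{\cW\setminus\mathcal E}\mid\cG)$. By Cauchy--Schwarz, $\E\xi_z\le Ce^{(C_2-J)k/2}$. Take $J=C_2+8$.
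\end{proof}

\begin{lemma}\label{l2}
In the setting of Lemma~\ref{l1}, fix $|\alpha|\le a_0$. There is $\xi\ge0$ with $\E\xi\le Ce^{-3k}$ such that on $\cW$, for all real polynomials $P$ of degree at most $k$,
\begin{align*}
\big|\E\{P(Q)^2\mid\cG\}-|P|_\gamma^2\big|&\le(Ck^{3/2}\eta+\xi)\,|P|_\gamma^2,\\
\big|\E\{P(Q+\alpha)-e^{\alpha Q-\alpha^2/2}P(Q)\mid\cG\}\big|&\le(Ck^{3/2}\eta+\xi)\,|P|_\gamma .
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal D(z)=\E(e^{zQ}\mid\cG)-e^{z^2/2}$ and $\Xi_{ij}=\E\{h_i(Q)h_j(Q)\mid\cG\}-I(i=j)$. Then
\[
\sum_{i,j}\Xi_{ij}\frac{z^iy^j}{\sqrt{i!\,j!}}=e^{-(z^2+y^2)/2}\,\mathcal D(z+y).
\]
For $|z|,|y|\le\sqrt k$, Lemma~\ref{l1} bounds the modulus of the right side by $C\eta+\xi_{z+y}$ times
\[
\exp\{\operatorname{Re}z\operatorname{Re}y+(\operatorname{Im}z)^2/2+(\operatorname{Im}y)^2/2\}\le e^{(|z|^2+|y|^2)/2}.
\]
Apply Cauchy's formula on $|z|=\sqrt i$ and $|y|=\sqrt j$, evaluating at zero when an index is zero. Since $j!\,e^j/j^j\le e\sqrt j$ for $j\ge1$, we get
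\[
|\Xi_{ij}|\le e\sqrt k\,(C\eta+\xi_{ij})\qquad(i,j\le k),
\]
where $\xi_{ij}$ is the average of $\xi_{z+y}$ over the circles. The operator norm of $(\Xi_{ij})_{i,j\le k}$ is therefore at most $Ck^{3/2}\eta+e\sqrt k\sum_{i,j}\xi_{ij}$. The last term has mean at most $Ck^{5/2}e^{-4k}\le Ce^{-3k}$. Expanding $P$ in the Hermite basis proves the first bound.

Similarly,
\[
\sum_j\E\{h_j(Q+\alpha)-e^{\alpha Q-\alpha^2/2}h_j(Q)\mid\cG\}\frac{z^j}{\sqrt{j!}}
=e^{\alpha z-z^2/2}\mathcal D(z)-e^{-(\alpha^2+z^2)/2}\mathcal D(z+\alpha),
\]
because the two Gaussian terms both equal $e^{\alpha z}$ and cancel. For $|z|\le\sqrt k$ the modulus is at most $e^{(\alpha^2+|z|^2)/2}(2C\eta+\xi_z+\xi_{z+\alpha})$. Cauchy's formula and summation over $j\le k$ give the second bound.
\end{proof}

\begin{lemma}\label{l3}
If $g$ is the convolution of $N(0,\tau^2)$ with a function bounded by one, then
\[
e_k(g)\le\rho^{k+1}(1-\rho^2)^{-1/2},\qquad \rho^2=8\kappa^2/(8\kappa^2+\tau^2).
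\]
If $|g|\le1$ and $g$ is $\Lambda_0$-Lipschitz with $\Lambda_0\ge1$, then $e_k(g)\le C\Lambda_0k^{-1/3}$.
\end{lemma}

\begin{proof}
Fix $q$ and $0<h\le1$, and let $\rho_h^2=8\kappa^2h^2/(8\kappa^2h^2+\tau^2)\le\rho^2$. The function $y\mapsto g(q+\sqrt8\kappa hy)$ has the form $\E g_0\{\rho_hy+(1-\rho_h^2)^{1/2}N\}$ with $|g_0|\le1$. Its Hermite coefficients are thus $\rho_h^jc_j$ with $\sum_jc_j^2\le1$. By Indritz's inequality and Cauchy--Schwarz, the terms of degree above $k$ sum in absolute value to at most $\rho^{k+1}(1-\rho^2)^{-1/2}e^{y^2/4}$. Put $y=x/(\sqrt8\kappa)$.

For Lipschitz $g$, smoothing at scale $\tau=k^{-1/3}$ changes $g$ by at most $\Lambda_0k^{-1/3}$. The first bound is then at most $Ck^{1/3}\exp(-ck^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\pi_0=\pi_1(\X)+\pi_2(\W)$, $\alpha=a/\sigma$ and $\epsilon=e_k(\Psi)+\Lambda e^{-k}$. We may center $\pi_1$, and then orthogonality gives $\E\pi_1^2\le1$ and $\sigma\le1$.

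The condition $\chi\le1$ forces $r$ to exceed a large constant. Hoeffding's bound given $\W$, followed by Hanson--Wright, then gives
\begin{equation}\label{eq:mgf}
\E e^{\lambda Q}\le\E e^{\lambda^2\kappa^2|u|^2/2}\le C\qquad(|\lambda|\le4a_0).
\end{equation}
In particular $\|\omega_a\|\le C$.

The vector $V=(\pi_1(\X),\s(\X))$ satisfies $\E|V|^2\le2$. The ball of radius $e^k$ in $\mathbb R^{K+1}$ has an $e^{-k}$-net with at most $(3e^{2k})^{K+1}\le e^{8Kk}$ points. Let $S=(S_0,S_1)$ be the net point nearest to $V$. We apply Lemmas~\ref{l1} and~\ref{l2} with $b=8Kk$. If the constant in $\chi$ is large enough, their hypothesis holds and the factor $Ck^{3/2}\eta$ in Lemma~\ref{l2} is at most $\chi/2\le1/2$.

On $\cW$, let $P$ be a best approximating polynomial, in the sense of $e_k$, for
\[
x\mapsto\Psi^\circ\{S_0+\pi_2(\W)+\sigma x,\,S_1,\,\W\}.
\]
Off $\cW$, let $P=0$. The coefficients of $P$ are $\cG$-measurable, and $|P|_\gamma\le C$. For all $x$,
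\[
|\Psi(\pi_0+\sigma x,\Z)-P(x)|\le\Lambda e^{-k}+2I(|V|>e^k)+I_{\cW^c}+e_k(\Psi)e^{x^2/(32\kappa^2)}I_{\cW}.
\]
On $\cW$, the variable $Q$ is sub-Gaussian given $\W$ with variance proxy $2\kappa^2$, so $\E\{e^{Q^2/(8\kappa^2)}\mid\W\}\le\sqrt2$. Hence
\begin{equation}\label{eq:replace}
\|\Psi(\pi_0+\sigma x,\Z)-P(x)\|\le C\epsilon\qquad\text{for }x=Q,\ Q+\alpha,\ N .
\end{equation}

The first bound of Lemma~\ref{l2} gives
\[
\big|\|P(Q)\|^2-\|P(N)\|^2\big|\le\tfrac12\|P(N)\|^2+Ce^{-3k}.
\]
Write $\|\Psi\|_*=\|\Psi(\pi_0+\sigma N,\Z)\|$. Using \eqref{eq:replace}, we obtain
\begin{equation}\label{eq:equiv}
\|\Psi\|_*\le2\|\Psi(\pi)\|+C\epsilon,\qquad \|\Psi(\pi)\|\le2\|\Psi\|_*+C\epsilon .
\end{equation}
The second bound of Lemma~\ref{l2} gives
\[
|\E\{P(Q+\alpha)-\omega_aP(Q)\}|\le\tfrac12\chi\|P(N)\|+Ce^{-3k}\le\chi\|\Psi(\pi)\|+C\epsilon .
\]
Replacing $P$ by $\Psi$ on the left costs $C\epsilon$, by \eqref{eq:replace} and $\|\omega_a\|\le C$. This proves \eqref{eq:main}.
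\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $F$ and $\tilde F$ be two such response functions, with pathways $\s$ and $\tilde\s$. Their difference $\Delta$ lies in $\cC(2K,3\Lambda)$, with pathways $(\s,\tilde\s)/\sqrt2$, and $\Delta(\pi)=0$. Apply Theorem~\ref{thm2} with $k=\lfloor c(r/K)^{1/8}\rfloor$, and bound $e_k(\Delta)\le e_k(F)+e_k(\tilde F)$ by Lemma~\ref{l3}. If $k=0$, the claims are trivial for large $C$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Constants may now depend on all the fixed quantities. Expectations and norms refer to a new observation, with the fitted functions held fixed. Write $\omega=\omega_a$ and $\hat\omega=\hat\omega_a$, and note that $r\le p\le m\le p^2$.

Every $\Gamma\in\mathcal S_\tau$ satisfies
\begin{equation}\label{eq:deriv}
|\partial^{\mathbf j}\Gamma|\le\sqrt{\mathbf j!}\;\tau^{-|\mathbf j|}
\end{equation}
for each multi-index $\mathbf j$, as one sees by differentiating the Gaussian kernel. If $\Delta$ is a difference of two members of $\mathcal F$, then $\Delta$ and a constant multiple of $\Delta'$ lie in $\cC(2K,C)$. Both are Gaussian convolutions in $q$ of bounded functions; for $\Delta'$, split the kernel into two kernels of variance $\tau^2/2$. By Lemma~\ref{l3}, we can take $k=\lceil C\log n\rceil$ so that $\epsilon\le n^{-4}$ for both. Then $\chi=O\{(\log n)^4r^{-1/2}\}\to0$, so \eqref{eq:main} and \eqref{eq:equiv} apply uniformly in $\Delta$.

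Let $\Pi$ denote projection onto the span of $\Int(\Z)$. For $g$ in this span, the Hoeffding and Hanson--Wright inequalities and the bound on the entries of $\Int$ give
\begin{equation}\label{eq:hyper}
\|g\|_{L_y}\le Cy\|g\|\quad(y\ge2),\qquad \|g\|_\infty\le\kappa^2\sqrt m\,\|g\| .
\end{equation}
In particular, $D$ is sub-exponential.

\begin{lemma}\label{l4}
Let $\zeta$ be $\tilde\pi-\pi$ or $\hat\pi-\pi$, and let $\mathbb P_n$ be the empirical measure of the corresponding fold. Then $\|\zeta\|^2=O_p(m/n)$, and for every $g(\Z)$,
\begin{equation}\label{eq:lin}
\E(\zeta g)=(\mathbb P_n-\E)(D\,\Pi g).
\end{equation}
If $g$ does not depend on that fold, this is $O_p(\|g\|n^{-1/2})$. Moreover,
\[
\|\zeta\|/\sigma=o_p(r^{-1/2}),\qquad \|\zeta\|^2\sqrt{\log n}/\sigma=o_p(n^{-1/2}),\qquad \|\zeta\|_\infty\sqrt{\log n}/\sigma=o_p(1).
\]
Finally, $\|\hat\omega-\omega\|=O_p(\|\hat\pi-\pi\|/\sigma)$, and $\omega/2\le\hat\omega\le2\omega$ with probability tending to one.
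\end{lemma}

\begin{proof}
The coefficient vector of $\zeta$ is $(\mathbb P_n-\E)(D\Int)$. This gives the bound on $\|\zeta\|$ and \eqref{eq:lin}. By \eqref{eq:hyper}, $\E(D\,\Pi g)^2\le C\|g\|^2$. The three displayed rates follow from \eqref{eq:hyper} and $m\sqrt{\log n}/\mu_n\to0$.

Now take $\zeta=\hat\pi-\pi$, so that $\|\hat M-M\|_F\le\|\zeta\|$. When $\|\zeta\|\le\sigma/2$, the function $\log\hat\omega-\log\omega$ lies in the span of $\Int$ and has norm at most $C\|\zeta\|/\sigma$. By \eqref{eq:hyper} its supremum is $o_p(1)$, and its $L_4$ norm is $O_p(\|\zeta\|/\sigma)$. Together with \eqref{eq:mgf}, this proves the claims about $\hat\omega$.
\end{proof}

\begin{lemma}\label{l5}
For large $n$, every difference $\Delta$ of two members of $\mathcal F$ satisfies
\[
\|\Delta'(\pi)\|\le C\sigma^{-1}\sqrt{\log n}\,\|\Delta(\pi)\|+n^{-1}.
\]
\end{lemma}

\begin{proof}
Fix $\z$ and write $g(x)=\Delta\{\pi_0(\z)+\sigma x,\z\}=\sum_jc_jh_j(x)$. Then
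\[
|g'|_\gamma^2=\sum_jjc_j^2\le(k+1)|g|_\gamma^2+\sum_{j>k+1}jc_j^2 .
\]
The last sum is the squared $|\cdot|_\gamma$-distance from $g'$ to the polynomials of degree at most $k$. It is therefore at most $Ce_k(\Delta')^2$. Integrating over $\z$ gives $\sigma\|\Delta'\|_*\le\sqrt{k+1}\,\|\Delta\|_*+Cn^{-4}$. Apply \eqref{eq:equiv} to $\Delta$ and to $\Delta'$, and use $\sigma\ge n^{-1/2}$.
\end{proof}

\begin{lemma}\label{l6}
The estimator in step 2 satisfies $\|\hat F(\pi)-F(\pi)\|=O_p(\lambda_n+\rho_n)$, where $\lambda_n=(p\log n/n)^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Size of the sieve.} Partition the cube in the definition of $\mathcal F_n$ into $O\{(\log n)^{2K+2}\}$ cubes of side at most $\tau$. By \eqref{eq:deriv}, on each of them a Taylor polynomial of degree $O(\log n)$ approximates $\Gamma$ within $n^{-2}$. It has $O\{(\log n)^{K+1}\}$ coefficients, and each needs $O(\log n)$ bits. Thus
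\[
\log|\mathcal F_n|\le C(\log n)^{3K+4}+Kp\log(3n)\le Cp\log n .
\]
Let $F^*\in\mathcal F_n$ be formed from the net points nearest to the true $\Gamma$ and $B$. By \eqref{eq:hyper}, the arguments leave the cube with probability at most $Ce^{-c\log^2n}$. So $\|F^*(\pi)-F(\pi)\|\le C/n$, and $\|F^*(\tilde\pi)-F(\tilde\pi)\|\le C/n$ whenever $\|\tilde\pi\|\le2$.

Put $\zeta=\tilde\pi-\pi$, $\Delta=\hat F-F^*$ and $x=\|\Delta(\pi)\|$.

\emph{Basic inequality.} Condition on fold 1. For $F^\dagger\in\mathcal F_n$, the difference between the squared losses of $F^\dagger$ and $F^*$ is at most $C|F^\dagger(\tilde\pi)-F^*(\tilde\pi)|\le C$ in absolute value. Apply Bernstein's inequality with a union bound over $\mathcal F_n$, and use the optimality of $\hat F$:
\[
\|\Delta(\tilde\pi)\|^2\le2\E[\Delta(\tilde\pi)\{\E(R\mid\Z)-F^*(\tilde\pi)\}]+O_p\{\lambda_n\|\Delta(\tilde\pi)\|+\lambda_n^2\}.
\]
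Assumption~\ref{a2} and Condition~\ref{c3} give $\|\E(R\mid\Z)-F(\pi)\|=O_p(\rho_n)$. By Taylor's theorem and Lemma~\ref{l4}, $\E(R\mid\Z)-F^*(\tilde\pi)$ equals $-F'(\pi)\zeta$ up to a term of norm $O_p(\lambda_n+\rho_n)$. Hence
\begin{equation}\label{eq:ls}
\|\Delta(\tilde\pi)\|^2\le2|\E\{\Delta(\tilde\pi)F'(\pi)\zeta\}|+O_p\{(\lambda_n+\rho_n)\|\Delta(\tilde\pi)\|+\lambda_n^2\}.
\end{equation}

\emph{Replacing $\tilde\pi$ by $\pi$.} We have $|\Delta(\tilde\pi)-\Delta(\pi)|\le|\zeta\Delta'(\pi)|+C\zeta^2$. Lemmas~\ref{l4} and~\ref{l5} and \eqref{eq:hyper} give
\begin{align*}
\|\Delta(\tilde\pi)-\Delta(\pi)\|&\le\|\zeta\|_\infty\|\Delta'(\pi)\|+C\|\zeta\|^2=o_p(x+\lambda_n),\\
\E|\zeta\{\Delta(\tilde\pi)-\Delta(\pi)\}|&\le C\|\zeta\|^2\|\Delta'(\pi)\|+C\|\zeta\|^3=o_p(\lambda_nx+\lambda_n^2).
\end{align*}
In the last step we used $(m/n)^{3/2}\le(p/n)(m/\sqrt n)=o(\lambda_n^2)$.

\emph{The linear term.} For each $F^\dagger\in\mathcal F_n$, put $g=\Pi[\{F^\dagger(\pi)-F^*(\pi)\}F'(\pi)]$. These functions are nonrandom, and $\|g\|\le C\|F^\dagger(\pi)-F^*(\pi)\|$. By \eqref{eq:hyper}, for $j\ge2$,
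\[
\E|Dg|^j\le\|g\|_\infty^{j-2}\,\|D\|_{L_{2j}}^j\,\|g\|_{L_4}^2\le C\,j!\,(C\sqrt m)^{j-2}\|g\|^j .
\]
Bernstein's inequality on fold 1, a union bound and \eqref{eq:lin} give
\[
|\E\{\Delta(\pi)F'(\pi)\zeta\}|=O_p(\lambda_n+\sqrt m\,\lambda_n^2)\,x=O_p(\lambda_n)\,x,
\]
since $m\lambda_n^2\le m^2\log n/n\to0$.

Substituting these bounds in \eqref{eq:ls} yields $x^2=O_p\{(\lambda_n+\rho_n)x+(\lambda_n+\rho_n)^2\}$. Thus $x=O_p(\lambda_n+\rho_n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\bar\theta$ be the mean of $\hat\theta$ given folds 1--3. Put $\Delta=\hat F-F$ and $\zeta=\hat\pi-\pi$. Then $\bar\theta-\theta(t,a)=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\E\{\Delta(\pi+a)-\omega\Delta(\pi)\},\\
I_2&=\E[\hat F(\hat\pi+a)-\hat F(\pi+a)-\omega\{\hat F(\hat\pi)-\hat F(\pi)\}],\\
I_3&=\E[(\hat\omega-\omega)\{F(\pi)-\hat F(\hat\pi)\}],\\
I_4&=\E[\hat\omega\{\E(R\mid\Z)-F(\pi)\}].
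\end{align*}
Theorem~\ref{thm2} gives $|I_1|\le C(\log n)^4r^{-1/2}\|\Delta(\pi)\|+Cn^{-4}$. By Taylor's theorem,
\[
I_2=\E[\zeta\{\hat F'(\pi+a)-\omega\hat F'(\pi)\}]+O(\|\zeta\|^2).
\]
Since $\hat F$ does not depend on fold 3, Lemma~\ref{l4} gives $I_2=O_p(n^{-1/2})$. The same lemma gives
\[
|I_3|\le O_p(\|\zeta\|/\sigma)\{\|\Delta(\pi)\|+C\|\zeta\|\}=o_p\{r^{-1/2}\|\Delta(\pi)\|+n^{-1/2}\}.
\]
Finally, $I_4=O_p(\rho_n)$.

The summands in step 4 are bounded by $C(1+\hat\omega)$. By \eqref{eq:mgf} and Lemma~\ref{l4}, their conditional fourth moments are bounded with probability tending to one. So $\hat\theta-\bar\theta=O_p(n_4^{-1/2})$, which proves (i). Part (ii) follows from Lemma~\ref{l6}, which also gives $\bar\theta-\theta(t,a)=O_p(b_n)$.

For (iii), let $v(\Z)=\operatorname{var}(R\mid\Z)\le C$. Since $R=0$ when $Y\le t$ and $R\ge1$ otherwise,
\[
v(\Z)\ge P(Y>t\mid\Z)P(Y\le t\mid\Z).
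\]
The conditional variance of a summand is at least
\[
\E(\hat\omega^2v)\ge(\E v)^2/\E(\hat\omega^{-2}v),
\]
which is bounded away from zero with probability tending to one, by \eqref{eq:mgf}. Lyapunov's theorem therefore applies given folds 1--3, and $\hat v$ is ratio-consistent for the conditional variance. The bias is negligible because $\sqrt{n_4}\,b_n\to0$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}

Let $\nu,\varepsilon$ be independent standard normals, independent of $\Z$, and let $T(d)=\beta(d-\nu)+\varepsilon$. The instruments are valid. At $t=0$ the response is $F(q)=\Phi(\beta q)$, where $\Phi$ is the standard normal distribution function. It satisfies Condition~\ref{c2} when $|\beta|<1/\tau$.

Compare $\beta=0$ with $\beta=1/\mu_n$. The law of $(\Z,D)$ is the same under both, and $T=\beta\pi+\varepsilon$. The Kullback--Leibler divergence between the samples is $n\beta^2\sigma^2/2=1/2$, so their total variation distance is at most $1/2$.

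When $\beta=0$, $\theta(0,\sigma)=\theta(0,0)=1/2$. When $\beta=1/\mu_n$, Taylor's theorem and $\E Q=0$ give
\[
\theta(0,\sigma)=\E\Phi\{n^{-1/2}(Q+1)\}=\tfrac12+\Phi'(0)n^{-1/2}+O(n^{-3/2}),\qquad \theta(0,0)=\tfrac12+O(n^{-3/2}).
\]
Both targets thus differ by order $n^{-1/2}$ between the two models. Le Cam's two-point inequality completes the proof. \qed

\end{document}
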